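\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=22truemm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\EAdS}{\mathrm{EAdS}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf The Cosmological--Celestial Dictionary\\ for Massive and Interacting Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the boundary operators of de Sitter space $\dS_{D+1}$ to celestial operators for an interacting scalar field of any mass in Minkowski spacetime $\mathrm{M}_{D+2}$.
The known dictionary covers massless fields and rests on a free-field expansion.
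We derive the exact relation for matrix elements that obey an explicit regularity condition.
It contains an additional term, an integral of the interaction current over a Milne wedge.
Half of the massless dictionary is unchanged, while the other half holds only for free fields and fails at tree level in $\phi^4$ theory.
We then invert the relation: each celestial operator is the limit of a convergent series of de Sitter boundary primaries of the same dimension.
For massive fields the future boundary alone determines both the incoming and the outgoing operators, and the series cannot be replaced by any finite set of its terms.
\end{abstract}

\tableofcontents

\section{Introduction}

Holography seeks to encode gravitational physics in a non-gravitational theory in fewer dimensions \cite{tHooft,Susskind}.
Beyond anti-de Sitter space \cite{Maldacena}, two proposals place that theory on a sphere $\mathrm{S}^D$.
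In dS/CFT \cite{Strominger}, the sphere is the future or past boundary of $\dS_{D+1}$.
In celestial holography \cite{PSS,PS}, it is the sphere of null directions of $\mathrm{M}_{D+2}$, and its operators create and annihilate scattering states in a basis of boost eigenstates.

Furugori, Ogawa, Sugishita and Waki \cite{FOSW} connected the two proposals.
A radial Mellin transform turns a massless scalar $\Phi$ on $\mathrm{M}_{D+2}$ into a family of de Sitter fields $\psi_\lambda$, which behave in global time $t$ as
\begin{equation}
\psi_\lambda\sim e^{\mp\Delta_-t}\,O^\pm_{\Delta_-}+e^{\mp\Delta_+t}\,O^\pm_{\Delta_+}
\quad(t\to\pm\infty),\qquad \Delta_\pm=\frac D2\pm i\lambda .
\end{equation}
Their main result expresses the cosmological operators $O^\pm_{\Delta_+}$ through Mellin transforms of the asymptotic oscillators, and $O^\pm_{\Delta_-}$ through the shadows of these transforms.
It has since been extended to photons and gravitons \cite{FOSW2}.

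Two problems remain.
The massive case was left open in \cite{FOSW}.
In addition, the derivation treats $\Phi$ as free at large $|t|$.
In this limit, however, the radial integral runs along the light cone of the origin, through the region where the interaction takes place.

In this paper we solve both problems for a scalar obeying $(m^2-\Box)\Phi=j$, with $m\ge0$ and a general current $j$.
We work with matrix elements that satisfy the regularity condition of section~\ref{sec:int}, and we do not expand in the coupling.

In section~\ref{sec:dict} we determine the cosmological operators exactly.
Besides the celestial operators, they contain an integral of $j$ over the interior of the light cone, which we call the Milne term.
For $m=0$ it is absent from $O^\pm_{\Delta_+}$, so that this half of the dictionary of \cite{FOSW} is exact.
It is present in $O^\pm_{\Delta_-}$, and in both operators for $m>0$.
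In a translation-invariant theory it vanishes only if $j$ does.

The leading cosmological operators therefore do not give the massive celestial operators.
Our main result, in section~\ref{sec:inv}, is a reduction formula that recovers them.
We build from $\psi_\lambda$ a tower of boundary primaries $C^{\pm(n)}_\Delta$, $n=0,1,\dots$, whose lowest member is the cosmological operator.
The outgoing celestial operator is then
\begin{equation}\label{intro}
\cB^+_\Delta(p)=\frac{1}{2i\,\cN_\Delta\sin\pi\Delta}\,\lim_{T\to\infty}\sum_{n=0}^\infty\frac{(iT)^n}{n!}
\Big[i^{\Delta}C^{-(n)}_\Delta(p)-i^{-\Delta}C^{+(n)}_\Delta(p)\Big],
\end{equation}
with the constant $\cN_\Delta$ given below.
We bound the rate of convergence.
For $m>0$ we also give a version that uses only the future boundary, and we prove that no finite part of the tower suffices.
Section~\ref{sec:check} contains explicit checks, and the correction to a four-point relation stated in \cite{FOSW}.

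Several of our ingredients are known.
The holographic use of the hyperbolic slicing goes back to \cite{dBS,Cheung}.
The decomposition of a free massive field into Bunch--Davies fields is due to Bertola et al.\ \cite{BGMS,BBGMS}, and it underlies the Feynman rules of \cite{IST}.
A different, large-radius limit of massive fields on the same slices is studied in \cite{LPRS}.
The Mellin transforms of $\Phi$ along the light cone are the operators of Sleight and Taronna \cite{ST}, which were compared with shadow celestial operators for conformal bulk theories in \cite{JPS}.

The closest work is that of Moschella, Sleight and Taronna \cite{MST}.
They show that diagrams for light-cone correlators and for celestial amplitudes differ in their external legs, which are Feynman functions in one case and Wightman functions in the other.
The kernel of our Milne term is the difference of these two leg factors, and we do not claim this kernel as new.
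In \cite{ST,MST} the amplitude is reached by cutting the external propagators.
We add the asymptotic expansion of the interacting de Sitter fields, the resulting dictionary, and the reduction formula.
The last acts on the boundary operators of a fixed theory and does not refer to diagrams.
Its derivation combines the LSZ limit \cite{LSZ} with Schwinger's proper time \cite{Schwinger}.

\subsubsection*{Notation and useful formulas}

We take $D\ge1$, $h=D/2$, the mostly plus metric, and $i^z=e^{i\pi z/2}$.
Points of $\mathrm{S}^D$ are null vectors $p=(1,\bp)$, and $p_\pm=(1,\pm\bp)$.
The open future cone is $V^+$.
The Fourier transform is $\hat f(k)=\int d^{D+2}X\,e^{-ik\cdot X}f(X)$.
The out ($+$) and in ($-$) fields are
\begin{equation}
\Phi_\pm(X)=\int\frac{d^{D+1}\bk}{(2\pi)^{D+1}2k^0}\Big(a_\pm(k)e^{ik\cdot X}+a_\pm^\dagger(k)e^{-ik\cdot X}\Big),\qquad k^0=\sqrt{\bk^2+m^2}.
\end{equation}
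We use the involutive shadow transform of \cite{FOSW}, defined by analytic continuation in $\Delta$:
\begin{equation}
\widetilde{\mathcal O_\Delta}(p)=\frac1{S_\Delta}\int_{\mathrm{S}^D}d^Dq\,(-2p\cdot q)^{\Delta-D}\mathcal O_\Delta(q),\qquad
S_\Delta=2^{2\Delta-D}\pi^h\frac{\Gamma(\Delta-h)}{\Gamma(D-\Delta)} .
\end{equation}
For timelike future-directed $k$ one has \cite{SD}
\begin{equation}\label{SD}
\int d^Dq\,(-2p\cdot q)^{\Delta-D}(-2k\cdot q)^{-\Delta}=\pi^h\frac{\Gamma(\Delta-h)}{\Gamma(\Delta)}\,(-k^2)^{h-\Delta}(-2p\cdot k)^{\Delta-D}.
\end{equation}

For every $m\ge0$ we define the celestial operators
\begin{equation}\label{cel}
\cB^\pm_\Delta(p)=\frac1{S_{D-\Delta}}\int\frac{d^{D+1}\bk}{k^0}\,(-2p\cdot k)^{-\Delta}a_\pm(k),\qquad
\cA^\pm_\Delta=\widetilde{\cB^\pm_{D-\Delta}} .
\end{equation}
A bar means that $a_\pm$ is replaced by $a^\dagger_\pm$.
For $m=0$, $\cA^\pm_\Delta(p)=\int_0^\infty d\omega\,\omega^{\Delta-1}a_\pm(\omega p)$ is the usual Mellin transform, and $\cB^\pm_\Delta$ is the shadow of $\cA^\pm_{D-\Delta}$.
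For $m>0$, $\cB^\pm_\Delta$ is the massive primary of \cite{PSS,PS} up to normalization, and \eqref{SD} gives
\begin{equation}\label{rho}
\cA^\pm_{\Delta_+}=\rho_\lambda\,\cB^\pm_{\Delta_+},\qquad
\rho_\lambda=\Big(\frac m2\Big)^{2i\lambda}\frac{\Gamma(-i\lambda)}{\Gamma(i\lambda)}\qquad(m>0).
\end{equation}
We set $\rho_\lambda=0$ for $m=0$.
Finally,
\begin{equation}
\cN_\Delta=\frac{\Gamma(h-\Delta)}{2^{5/2}\pi^{h+3/2}},
\end{equation}
so that $\cN_{\Delta_\pm}$ is the constant $N_{\pm\lambda}$ of \cite{FOSW}.
Unless we say otherwise, $\lambda$ is real and nonzero.

\section{QFT in $\dS_{D+1}$ from Massive QFT in $\mathrm{M}_{D+2}$}

\subsection{Free Field}

In the spacelike region we write $X=rx$, where $x(t,\bp)=(\sinh t,\cosh t\,\bp)$ lies on the unit de Sitter hyperboloid. Thus
\begin{equation}\label{vw}
X=\tfrac12v\,p_+-\tfrac12w\,p_-,\qquad v=re^t,\quad w=re^{-t}.
\end{equation}
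The Klein--Gordon operator separates as
\begin{equation}\label{sep}
r^{h+2}(m^2-\Box)\Phi=\big[-\Box_{\dS}+h^2-(r\partial_r)^2+m^2r^2\big]\,r^h\Phi .
\end{equation}
For $m>0$ the Mellin transform does not diagonalize it, which is the obstacle noted in \cite{FOSW}.
Following \cite{BGMS,BBGMS}, we use the eigenfunctions of $-(r\partial_r)^2+m^2r^2$ with eigenvalue $\lambda^2$,
\begin{equation}
R_\lambda(r)=\frac{2(m/2)^{i\lambda}}{\Gamma(i\lambda)}K_{i\lambda}(mr)\quad(m>0),\qquad R_\lambda(r)=r^{-i\lambda}\quad(m=0).
\end{equation}
In both cases $R_\lambda$ is bounded, and uniformly for $r>0$
\begin{equation}\label{smallr}
R_\lambda(r)=r^{-i\lambda}+\rho_\lambda\,r^{i\lambda}+O(r^2).
\end{equation}
The de Sitter fields are
\begin{equation}\label{psi}
\psi_\lambda(x)=\frac1{\sqrt{2\pi}}\int_0^\infty dr\,r^{h-1}R_\lambda(r)\,\Phi(rx).
\end{equation}
For $m=0$ this is the definition of \cite{FOSW}.

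For $m>0$ the $R_\lambda$ with $\lambda>0$ are complete, with $\int\frac{dr}r R_\lambda^*R_{\lambda'}=2\pi\delta(\lambda-\lambda')$, and $\psi_\lambda^\dagger=\rho_\lambda^{-1}\psi_\lambda$.
The Euclidean action on $\mathbb R^{D+2}$ becomes
\begin{equation}
S=\frac12\int_0^\infty d\lambda\int_{\mathrm{S}^{D+1}}\psi_\lambda^\dagger\big(-\nabla^2+m_\lambda^2\big)\psi_\lambda,\qquad m_\lambda^2=h^2+\lambda^2 .
\end{equation}
The Minkowski vacuum therefore gives, for each $\lambda>0$, one real principal-series field in the Bunch--Davies vacuum \cite{BGMS,BBGMS}.

\subsection{Interactions}\label{sec:int}

Let $m$ be the physical mass, normalize $\Phi$ to unit one-particle residue, and define $j=(m^2-\Box)\Phi$.
We keep the definition \eqref{psi}. By \eqref{sep},
\begin{equation}\label{eom}
(m_\lambda^2-\Box_{\dS})\psi_\lambda(x)=\frac1{\sqrt{2\pi}}\int_0^\infty dr\,r^{h+1}R_\lambda(r)\,j(rx).
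\end{equation}
Let $G_R$ and $G_A$ be the retarded and advanced Green's functions of $m^2-\Box$.
The asymptotic fields are defined by the Yang--Feldman equations \cite{YF}
\begin{equation}\label{YF}
\Phi=\Phi_++G_A*j=\Phi_-+G_R*j .
\end{equation}

To take limits we need control of $\Phi$ at large distances.
Let $f(X)$ be a matrix element $\langle\beta|\Phi(X)|\alpha\rangle$, or its connected part.
We call it \emph{regular} if
\begin{equation}\label{reg}
f=G_R*\cJ_R+G_A*\cJ_A
\end{equation}
with Schwartz functions $\cJ_R$ and $\cJ_A$.
We call it \emph{band-limited} if, in addition, $\hat\cJ_R$ and $\hat\cJ_A$ have compact support, which for $m=0$ must exclude $k=0$.
The matrix element of $j$ is $\cJ=\cJ_R+\cJ_A$.
From \eqref{YF}, those of the oscillators are
\begin{equation}\label{osc}
a_+(k)=i\hat\cJ_R(k),\quad a_+^\dagger(k)=-i\hat\cJ_R(-k),\quad a_-(k)=-i\hat\cJ_A(k),\quad a_-^\dagger(k)=i\hat\cJ_A(-k).
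\end{equation}
Here and below we use the same symbol for an operator and for its matrix element.

These conditions hold in the following two situations.
\begin{itemize}
\item \textbf{Scattering wave packets.}
In a translation-invariant theory, the connected out--in matrix element is $f=G_F*\cJ$, with $G_F$ the Feynman Green's function.
The function $\hat\cJ(k)$ is the integral of the form factor of $j$ against the wave packets at fixed momentum transfer $k$.
Take smooth packets of compact support on which the form factor is smooth.
In massive perturbation theory this holds at each order away from the Landau singularities.
Suppose also that two of the particles never have parallel momenta and, for $m=0$, that $k\neq0$.
The tangent spaces to the mass shells of these two particles span $\mathbb R^{D+2}$, so the map to $k$ is a submersion and $\hat\cJ\in C_c^\infty$.
Since $G_F$ is retarded at positive and advanced at negative frequency, a smooth partition in $k^0$ shows that $f$ is band-limited.

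\item \textbf{A localized coupling.}
Multiply the coupling by a function in $C_c^\infty$, as in \cite{EG}, and take in-states with smooth wave functions of compact support away from zero energy.
By the Wick expansion, each order of $\cJ(X)$ is a finite sum of translation-invariant distributions smeared with test functions that depend smoothly on $X$.
Thus $\cJ\in C_c^\infty$ and $f$ is regular at every order, also for $m=0$.
\end{itemize}
Beyond perturbation theory, regularity is an asymptotic condition of the LSZ type, and we assume it.
Its consequences at infinity are as follows; the proof is in Appendix~\ref{app:decay}.

\begin{lemma}\label{lem}
Let $f$ be regular. Then $f$ is smooth, and the following hold.

(i) If $m>0$, $f$ and its derivatives decrease faster than any power in the region $|X^0|\le|\bX|$.

(ii) If $m=0$, let $g(v,w)=(v/2)^hf(\frac12vp_+-\frac12wp_-)$. For $v\ge1$, $0\le w\le v$, $l=0,1$ and every $N$,
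\begin{equation}\label{est}
\big|\partial_w^l\big(g(v,w)-F(w)\big)\big|\le c_N\,v^{-1}(1+w)^{-N}.
\end{equation}
The radiation field $F$ is smooth, decreases rapidly with its derivatives as $w\to+\infty$, and equals
\begin{equation}\label{rad}
F(w)=\frac1{2(2\pi)^{h+1}}\int_0^\infty d\omega\,\omega^{h-1}\Big(i^{-h}a_+(\omega p)e^{i\omega w}+i^{h}a_+^\dagger(\omega p)e^{-i\omega w}\Big).
\end{equation}
\end{lemma}

Statements about the past follow from the reflection $X\to-X$.
It preserves regularity, maps $x(t,\bp)$ to $x(-t,-\bp)$, and exchanges $G_R\leftrightarrow G_A$, $a_+\leftrightarrow a_-^\dagger$ and $a_+^\dagger\leftrightarrow a_-$.
In particular, \eqref{psi} converges without a regulator.

\section{Connection between Celestial and Cosmological Operators}\label{sec:dict}

The late-time limit of \eqref{psi} probes the light cone of the origin and, for $m=0$, also null infinity.
We first study the operators on the cone, and then take the limit.

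\subsubsection*{Operators on the light cone}

For a scalar field $\Psi$, define as in \cite{ST}
\begin{equation}\label{cone}
C^\pm_\Delta[\Psi](p)=\frac{2^\Delta}{\sqrt{2\pi}}\int_0^\infty ds\,s^{\Delta-1}\Psi(\pm sp).
\end{equation}
This is Lorentz covariant and homogeneous of degree $-\Delta$ in $p$, so it is a primary of dimension $\Delta$.
By Lemma~\ref{lem}, $C^\pm_\Delta[\Phi]$ is analytic for $\Re\Delta>0$ if $m>0$.
If $m=0$, it converges for $0<\Re\Delta<h$ and continues to $\Re\Delta<h+1$, with at most a pole at $\Delta=h$.

For a plane wave with future-directed $k$, a damping factor $e^{-\epsilon s}$ gives
\begin{equation}\label{pw}
C^\pm_\Delta[e^{ik\cdot X}]=\frac{2^{2\Delta}\Gamma(\Delta)}{\sqrt{2\pi}}\,i^{\mp\Delta}(-2p\cdot k)^{-\Delta}.
\end{equation}
For $e^{-ik\cdot X}$ the phase is $i^{\pm\Delta}$.
In the above regions of convergence, dominated convergence allows us to remove the damping under the momentum integral.
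Since $2^{2\Delta}\Gamma(\Delta)S_{D-\Delta}=2(2\pi)^{D+3/2}\cN_\Delta$, any regular free field $\Phi_0$ obeys
\begin{equation}\label{free}
C^\pm_\Delta[\Phi_0]=\cN_\Delta\big(i^{\mp\Delta}\cB_\Delta+i^{\pm\Delta}\bar\cB_\Delta\big),
\end{equation}
where $\cB_\Delta$ and $\bar\cB_\Delta$ are built from its oscillators.
For the interacting field, \eqref{YF} then gives
\begin{equation}\label{coneexact}
C^\pm_\Delta[\Phi]=\cN_\Delta\big(i^{\mp\Delta}\cB^\pm_\Delta+i^{\pm\Delta}\bar\cB^\pm_\Delta\big)+M^\pm_\Delta ,
\end{equation}
with $M^+_\Delta=C^+_\Delta[G_A*j]$ and $M^-_\Delta=C^-_\Delta[G_R*j]$.

These are the Milne terms.
In Appendix~\ref{app:kernel} we show that, for $\Re\Delta>\max(0,h-1)$,
\begin{equation}\label{milne}
M^\pm_\Delta(p)=\frac{2^\Delta}{\sqrt{2\pi}}\int_{\EAdS}[d^{D+1}y]\,\mathcal K_\Delta(y,p)\int_0^\infty d\tau\,\tau^{h+1}P_{\Delta-h}(\tau)\,j(\pm\tau y).
\end{equation}
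Here $y$ runs over the future unit hyperboloid with its invariant measure, and
\begin{equation}
\mathcal K_\Delta(y,p)=\frac{\Gamma(\Delta)}{2\pi^h\Gamma(\Delta-h+1)}\frac1{(-2p\cdot y)^{\Delta}},\qquad
P_\nu(\tau)=\Gamma(1+\nu)\Big(\frac2m\Big)^\nu J_\nu(m\tau).
\end{equation}
For $m=0$, $P_\nu(\tau)=\tau^\nu$.
Note that $\mathcal K_\Delta$ is the ordinary Dirichlet bulk-to-boundary propagator of $\EAdS_{D+1}$.

\subsubsection*{Late-time limit for $m>0$}

Substituting $r=2se^{-t}$ in \eqref{psi}, we have
\begin{equation}
\psi_\lambda(t,\bp)=\frac{(2e^{-t})^h}{\sqrt{2\pi}}\int_0^\infty ds\,s^{h-1}R_\lambda(2se^{-t})\,f\big(sp_+-se^{-2t}p_-\big).
\end{equation}
By Lemma~\ref{lem}(i), replacing the last factor by $f(sp_+)$ makes an error $O\big(se^{-2t}(1+s)^{-N}\big)$.
Using \eqref{smallr} for $R_\lambda$ makes an error $O(s^2e^{-2t})$.
Both errors are integrable against the remaining factors, so
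\begin{equation}\label{latem}
\psi_\lambda(t,\bp)=e^{-\Delta_-t}C^+_{\Delta_-}[\Phi]+e^{-\Delta_+t}\rho_\lambda\,C^+_{\Delta_+}[\Phi]+O(e^{-(h+2)t}).
\end{equation}
Both coefficients come from the light cone.

\subsubsection*{Late-time limit for $m=0$}

Set $z=-i\lambda$. In terms of the function $g$ of Lemma~\ref{lem},
\begin{equation}
\psi_\lambda(t,\bp)=\frac{2^he^{-ht}}{\sqrt{2\pi}}\int_0^\infty dr\,r^{z-1}g(re^t,re^{-t}).
\end{equation}
For $r\le1$ we use $|g(v,w)-g(v,0)|\le c\,w$, which follows from \eqref{est} when $v\ge1$ and from smoothness when $v\le1$.
For $r\ge1$ we use $|g(v,w)-F(w)|\le c/v$.
Up to $O(e^{-t})$, the integral is then
\begin{equation}\label{split}
e^{-zt}\int_0^{e^t}dv\,v^{z-1}g(v,0)+e^{zt}\int_{e^{-t}}^\infty dw\,w^{z-1}F(w).
\end{equation}

Let $I_1(z)=\int_0^\infty dv\,v^{z-1}g(v,0)$, continued from $\Re z<0$, and let $I_2(z)=\int_0^\infty dw\,w^{z-1}F(w)$, continued from $\Re z>0$.
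We have $g(v,0)=F(0)+O(1/v)$ and $F(w)=F(0)+O(w)$.
Up to $O(e^{-t})$, the two terms of \eqref{split} are therefore
\begin{equation}
e^{-zt}I_1+\frac{F(0)}z\qquad\text{and}\qquad e^{zt}I_2-\frac{F(0)}z ,
\end{equation}
and the constants cancel.

The substitution $v=2s$ gives $2^hI_1/\sqrt{2\pi}=C^+_{\Delta_-}[\Phi]$.
For $I_2$ we insert \eqref{rad} and use $\int_0^\infty dw\,w^{z-1}e^{\pm i\omega w}=\Gamma(z)i^{\pm z}\omega^{-z}$ at small $\Re z>0$.
Continuing to $z=-i\lambda$, we find
\begin{equation}\label{late0}
\psi_\lambda(t,\bp)=e^{-\Delta_-t}C^+_{\Delta_-}[\Phi]+e^{-\Delta_+t}\cN_{\Delta_+}\big(i^{-\Delta_+}\cA^+_{\Delta_+}+i^{\Delta_+}\bar\cA^+_{\Delta_+}\big)+O(e^{-(h+1)t}).
\end{equation}
The second term comes from $r\sim e^t$, that is, from null infinity, where the field is free.
The first comes from $r\sim e^{-t}$, where $X$ stays at a finite position on the cone and the field is not free.

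\subsubsection*{The exact dictionary}

We now combine \eqref{latem} and \eqref{late0} with \eqref{coneexact} and \eqref{rho}, and apply the reflection $X\to-X$.

\begin{result}\label{res1}
For every $m\ge0$ and every regular matrix element, as $t\to\pm\infty$,
\begin{equation}
\psi_\lambda(t,\bp)=e^{\mp\Delta_-t}O^\pm_{\Delta_-}(p_\pm)+e^{\mp\Delta_+t}O^\pm_{\Delta_+}(p_\pm)+O(e^{-(h+1)|t|}),
\end{equation}
where
\begin{subequations}\label{dict}
\begin{align}
O^\pm_{\Delta_-}&=\cN_{\Delta_-}\big(i^{\mp\Delta_-}\cB^\pm_{\Delta_-}+i^{\pm\Delta_-}\bar\cB^\pm_{\Delta_-}\big)+M^\pm_{\Delta_-},\label{dicta}\\
O^\pm_{\Delta_+}&=\cN_{\Delta_+}\big(i^{\mp\Delta_+}\cA^\pm_{\Delta_+}+i^{\pm\Delta_+}\bar\cA^\pm_{\Delta_+}\big)+\rho_\lambda M^\pm_{\Delta_+}.\label{dictb}
\end{align}
\end{subequations}
\end{result}

For $m=0$ and $j=0$, this is the dictionary of \cite{FOSW}, including its normalization and phases.
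For $m=0$ and $j\ne0$, \eqref{dictb} is unchanged because $\rho_\lambda=0$, while \eqref{dicta} acquires the Milne term.

Causality explains this term.
A classical source inside $V^+$ changes the outgoing oscillators, but it cannot affect $\psi_\lambda$, which lives outside $V^+$.
The Milne term cancels the change.

\subsubsection*{The Milne term vanishes only for free fields}

In a translation-invariant theory, translating both states by $b$ replaces $f(X)$ by $f(X+b)$.
Suppose that \eqref{dicta} holds at the future boundary without the Milne term, for all $\lambda$ and $p$, in a regular matrix element and all of its translates.
The Mellin transform is injective, so $(G_A*\cJ)(b+sp)=0$ for all $b$, $p$ and $s>0$.
Hence $G_A*\cJ=0$, and applying $m^2-\Box$ gives $\cJ=0$.
The same argument applies at the past boundary.
Thus the uncorrected dictionary holds if and only if the matrix element of the current vanishes.

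\section{Celestial Operators from Cosmological Operators}\label{sec:inv}

The Milne term lives outside the de Sitter region, so \eqref{dict} does not yet express massive celestial operators in de Sitter terms.
We now remove it, using only operators on the de Sitter boundaries.

\subsubsection*{A tower of boundary primaries}

Let $\psi^{(n)}_\lambda$ be the transform \eqref{psi} of $(m^2-\Box)^n\Phi$.
These fields can be constructed from the family $\psi_\lambda$ without leaving de Sitter space.
As in \eqref{eom},
\begin{equation}
\Sigma^{(n)}_\lambda\equiv(m_\lambda^2-\Box_\dS)\psi^{(n)}_\lambda=\frac1{\sqrt{2\pi}}\int_0^\infty dr\,r^{h+1}R_\lambda(r)\,\big[(m^2-\Box)^nj\big](rx),
\end{equation}
and the right-hand side is analytic for $|\operatorname{Im}\lambda|<h+2$.
Applying $2\nu K_\nu(u)/u=K_{\nu+1}(u)-K_{\nu-1}(u)$ twice expresses $r^{-2}R_\lambda$ through $R_\lambda$ and $R_{\lambda\pm2i}$.
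This gives
\begin{equation}\label{rec}
\psi^{(n+1)}_\lambda=\Sigma^{(n)}_{\lambda-2i}+\frac{m^2}{2(1+\lambda^2)}\,\Sigma^{(n)}_\lambda+\frac{m^4}{16\,i\lambda(i\lambda-1)^2(i\lambda-2)}\,\Sigma^{(n)}_{\lambda+2i},
\end{equation}
which also holds for $m=0$.
Each step uses only derivatives at one point of $\dS_{D+1}$ and a continuation in the label $\lambda$.

The matrix elements of $(m^2-\Box)^n\Phi$ are again regular, so \eqref{latem} and \eqref{late0} apply to $\psi^{(n)}_\lambda$.
Its coefficient of $e^{\mp\Delta_-t}$ is the value at $\Delta=\Delta_-$ of
\begin{equation}
C^{\pm(n)}_\Delta=C^\pm_\Delta\big[(m^2-\Box)^n\Phi\big].
\end{equation}
All these boundary operators are primaries of dimension $\Delta$, and $C^{\pm(0)}_{\Delta_-}=O^\pm_{\Delta_-}$.
Their values off the principal series are fixed by analyticity.
For real $T$ we form the series
\begin{equation}\label{E}
E^\pm_\Delta(T,p)=\sum_{n=0}^\infty\frac{(iT)^n}{n!}\,C^{\pm(n)}_\Delta(p).
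\end{equation}

\subsubsection*{The reduction formula}

Let $f$ be band-limited, and write $\kappa=k^2+m^2$, so that $\kappa\hat f=\hat\cJ$.
The series $\sum_{n\ge1}(iT)^n\kappa^{n-1}\hat\cJ/n!$ converges in $C_c^\infty$, and $C^\pm_\Delta$ is continuous on Schwartz functions.
Hence \eqref{E} converges for every $T$, and
\begin{equation}
E^\pm_\Delta(T)=C^\pm_\Delta\big[e^{iT(m^2-\Box)}f\big].
\end{equation}

We have $\hat G_{R,A}=1/(\kappa\mp i0\,k^0)$.
The two sheets of the mass shell are disjoint on the supports of $\hat\cJ_{R,A}$.
A smooth partition in $k^0$ therefore gives
\begin{equation}
\hat f=\frac{\hat\cJ_1}{\kappa-i0}+\frac{\hat\cJ_2}{\kappa+i0},\qquad \cJ_1+\cJ_2=\cJ .
\end{equation}
Here $\hat\cJ_1=\hat\cJ_R$ near the upper sheet and $\hat\cJ_1=\hat\cJ_A$ near the lower sheet, and the opposite holds for $\hat\cJ_2$.
We use
\begin{equation}\label{pt}
\frac{e^{iT\kappa}}{\kappa+i0}=-i\int_T^\infty dT'\,e^{iT'\kappa},\qquad
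\frac{e^{iT\kappa}}{\kappa-i0}=2\pi i\,\delta(\kappa)-i\int_T^\infty dT'\,e^{iT'\kappa}
\end{equation}
to obtain
\begin{equation}\label{flow}
e^{iT(m^2-\Box)}f=f_\infty-i\int_T^\infty dT'\,e^{im^2T'}e^{-iT'\Box}\cJ,\qquad \hat f_\infty=2\pi i\,\delta(\kappa)\,\hat\cJ_1 .
\end{equation}
By \eqref{osc}, $f_\infty$ is the free field with annihilation part $a_+$ and creation part $a_-^\dagger$.

It remains to show that the second term in \eqref{flow} still decays after the integration along the infinite null ray.
For $T>0$, the kernel of $e^{-iT\Box}$ is $e^{i\pi D/4}(4\pi T)^{-h-1}e^{-i(X-Y)^2/4T}$.
Since $p^2=0$, its exponent at $X=\pm sp$ is linear in $s$, and
\begin{equation}
\big(e^{-iT\Box}\cJ\big)(\pm sp)=T^{-h-1}\,U\Big(\pm\frac sT,\frac1T\Big),\quad
U(\sigma,\epsilon)=\frac{e^{i\pi D/4}}{(4\pi)^{h+1}}\int d^{D+2}Y\,e^{\frac i2\sigma p\cdot Y-\frac i4\epsilon Y^2}\cJ(Y).
\end{equation}
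The function $U$ is the Fourier transform, along a line, of a Schwartz function that depends smoothly on $\epsilon$.
It is therefore rapidly decreasing in $\sigma$, together with its $\epsilon$-derivatives, uniformly for $0\le\epsilon\le1$.
Rescaling $s=T\sigma$ gives
\begin{equation}
C^\pm_\Delta\big[e^{-iT\Box}\cJ\big]=T^{\Delta-h-1}u^\pm_\Delta(1/T),
\end{equation}
where $u^\pm_\Delta$ is smooth on $[0,1]$ and analytic for $\Re\Delta>0$.

For $0<\Re\Delta<h$ and $T\ge1$, the integrals over $s$ and $T'$ converge absolutely, so
\begin{equation}\label{rem}
E^\pm_\Delta(T)=C^\pm_\Delta[f_\infty]-i\int_T^\infty dT'\,e^{im^2T'}\,T'^{\,\Delta-h-1}u^\pm_\Delta(1/T').
\end{equation}
The remainder is $O(T^{\Re\Delta-h})$.
If $m>0$, one integration by parts in $T'$ shows that it is analytic for $0<\Re\Delta<h+1$ and is $O(T^{\Re\Delta-h-1})$ there.
The other two terms are analytic in this strip, so \eqref{rem} extends to it.
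We evaluate $C^\pm_\Delta[f_\infty]$ by \eqref{free}.
The limit $T\to-\infty$ is treated in the same way, with the complex conjugate of \eqref{pt}, and gives the free field built from $a_-$ and $a_+^\dagger$.

\begin{result}\label{res2}
Let the matrix element be band-limited.
Set $\gamma=h+1$ if $m>0$ and $\gamma=h$ if $m=0$, and let $0<\Re\Delta<\gamma$ with $\Delta\neq h$.
Then the series \eqref{E} converges for all real $T$, and as $T\to+\infty$
\begin{equation}\label{limit}
E^\pm_\Delta(T)=\cN_\Delta\big(i^{\mp\Delta}\cB^+_\Delta+i^{\pm\Delta}\bar\cB^-_\Delta\big)+O(T^{\Re\Delta-\gamma}).
\end{equation}
In particular, for non-integer $\Delta$,
\begin{equation}\label{inverse}
\cB^+_\Delta=\lim_{T\to\infty}\frac{i^{\Delta}E^-_\Delta(T)-i^{-\Delta}E^+_\Delta(T)}{2i\,\cN_\Delta\sin\pi\Delta},\qquad
\bar\cB^-_\Delta=\lim_{T\to\infty}\frac{i^{\Delta}E^+_\Delta(T)-i^{-\Delta}E^-_\Delta(T)}{2i\,\cN_\Delta\sin\pi\Delta}.
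\end{equation}
The limit $T\to-\infty$ gives $\cB^-_\Delta$ and $\bar\cB^+_\Delta$ in place of $\cB^+_\Delta$ and $\bar\cB^-_\Delta$.
\end{result}

This proves \eqref{intro}.
For a connected out--in matrix element, \eqref{inverse} is the scattering amplitude with one more particle, taken in the conformal basis.
The formula is local on the sphere, since all operators sit at the same point $p$, with the two boundaries identified antipodally.
For $m>0$ it holds directly on the principal series, with error $O(1/T)$.
For $m=0$ the principal series is reached by continuation in $\Delta$.

For $m>0$ we can also dispense with the past boundary.
Define
\begin{equation}
e_1=\frac{E^+_{\Delta_+}(\infty)}{\cN_{\Delta_+}},\qquad e_2=\frac{\widetilde{E^+_{\Delta_-}(\infty)}}{\rho_\lambda\,\cN_{\Delta_-}} .
\end{equation}
By \eqref{limit} and \eqref{rho}, $e_1=i^{-\Delta_+}\cB^+_{\Delta_+}+i^{\Delta_+}\bar\cB^-_{\Delta_+}$ and $e_2=i^{-\Delta_-}\cB^+_{\Delta_+}+i^{\Delta_-}\bar\cB^-_{\Delta_+}$.
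Therefore
\begin{equation}\label{future}
\cB^+_{\Delta_+}=\frac{i^{\Delta_-}e_1-i^{\Delta_+}e_2}{2\sinh\pi\lambda},\qquad
\bar\cB^-_{\Delta_+}=\frac{i^{-\Delta_+}e_2-i^{-\Delta_-}e_1}{2\sinh\pi\lambda}.
\end{equation}
Together with the limit $T\to-\infty$, this expresses all incoming and outgoing celestial operators through late-time operators.

\subsubsection*{The tower cannot be truncated}

One may ask whether finitely many $C^{\pm(n)}_\Delta$ suffice, if all $\Delta$ and $p$ are used.
For massive fields they do not.

\begin{result}\label{res3}
Let $m>0$ and $L\ge0$, and let $f$ be band-limited.
There is a band-limited function $f'$ with the same values of $a_\pm$ and $a^\dagger_\pm$, for which $C^{\pm(n)}_\Delta(p)=0$ for all $n\le L$, all $\Delta$ and all $p$.
\end{result}

We use the propagation of singularities for the wave operator \cite[section 8.3]{Hormander}.
If $\Box u=u'$, the part of the wave front set of $u$ outside that of $u'$ consists of null covectors and propagates along null lines.
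We apply this in momentum space.

The distribution $\hat f$ has compact support.
Its wave front set is conormal to the mass shell, and hence timelike.
Let $u_0$ be the retarded solution of $\Box_k^{L+1}u_0=\hat f$, obtained by solving $L+1$ wave equations in turn.
At each step the source has no null singularities, and every null line reaches the region $k^0\to-\infty$ where the solution vanishes.
So no null singularity appears, and $u_0$ is smooth outside the support of $\hat f$.

Choose $\eta\in C_c^\infty$ equal to $1$ near this support, and set $\hat f'=\Box_k^{L+1}(\eta u_0)$.
Then $\hat f'-\hat f\in C_c^\infty$.
Passing from $f$ to $f'$ adds $\kappa(\hat f'-\hat f)$ to $\hat\cJ_R$, which vanishes on shell, so the oscillators \eqref{osc} are unchanged.
On the other hand, $f'$ is $(X^2)^{L+1}$ times a smooth function.
Each $\Box$ lowers the power of $X^2$ by at most one, so $(m^2-\Box)^nf'$ vanishes on the light cone for $n\le L$.
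This proves Result~\ref{res3}.

Consequently no formula, linear or not, recovers the massive celestial operators of all band-limited functions from a finite part of the tower.

\section{Consistency Check for Correlation Functions}\label{sec:check}

We now test the dictionary in perturbation theory.
Boost eigenstates are understood as Mellin components of wave packets with disjoint angular supports.

\subsection{Two-Point Functions}\label{sec:2pt}

Let $m=0$.
In a connected out--in matrix element, the field $\Phi$ is attached to a vertex $Y$ by $i\langle\mathrm T\,\Phi(X)\Phi(Y)\rangle$, whereas $\Phi_+$ is attached by $i\langle\Phi(X)\Phi(Y)\rangle$.
Integrating these with $\int ds\,s^{\Delta-1}$ along $X=sp$ gives the leg factors \cite{ST,MST}
\begin{equation}\label{legs}
\frac{i\,\Gamma(\Delta)\Gamma(h-\Delta)}{4\pi^{h+1}(-2p\cdot Y+i0)^{\Delta}}\times
\begin{cases}(Y^2+i0)^{\Delta-h}&\text{for }\Phi,\\ (Y^2-i0\,Y^0)^{\Delta-h}&\text{for }\Phi_+ .\end{cases}
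\end{equation}
They agree outside $V^+$.
For $Y=\tau y\in V^+$, the last factors differ by $2i\sin\pi(\Delta-h)\,\tau^{2(\Delta-h)}$.
The reflection formula for $\Gamma$ turns the difference of the legs into $\tau^{\Delta-D}\mathcal K_\Delta(y,p)$.
With the measure $\tau^{D+1}d\tau\,[d^{D+1}y]$, this reproduces \eqref{milne}.

\subsection{Three-Point Function (massive $\Phi$, $\Phi\chi^2$ interaction)}

Couple $\Phi$ to a massless scalar $\chi$ by $j=-g\chi^2/2$.
We work to first order in $g$, between the vacuum and two incoming $\chi$ particles with labels $(\Delta_1,q_1)$ and $(\Delta_2,q_2)$:
\begin{equation}
\cJ(X)=-g\prod_{i=1,2}\int_0^\infty d\omega_i\,\omega_i^{\Delta_i-1}e^{i\omega_iq_i\cdot X}.
\end{equation}
We take $\Re\Delta=h$ and $\Re\Delta_i=(h+1)/2$, for which the integrals below converge. Define
\begin{equation}
b=\frac{\Delta_1+\Delta_2-\Delta}2,\quad b_{1,2}=\frac{\Delta\pm(\Delta_1-\Delta_2)}2,\quad
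W=\frac{\Gamma(b_1)\Gamma(b_2)}{(-2q_1\cdot q_2)^{b}(-2q_1\cdot p)^{b_1}(-2q_2\cdot p)^{b_2}}
\end{equation}
and $\Lambda=-g\,2^{2\Delta-1}(2\pi)^{-1/2}i^{-\Delta}m^{2b-2}W$.
We compute the three terms of \eqref{coneexact} separately.

\paragraph{Cosmological side}
We apply \eqref{pw} to $G_F*\cJ$ with $k=\omega_1q_1+\omega_2q_2$, and change variables to $\sigma=-k^2$ and $\omega_1/\omega_2$.
The integral over the ratio is a beta function, and
\begin{equation}\label{3cos}
C^+_\Delta[\Phi]=\Lambda\,m^{2-2b}\int_0^\infty\frac{\sigma^{b-1}d\sigma}{m^2-\sigma-i0}=\Lambda\,\frac{\pi e^{i\pi b}}{\sin\pi b}.
\end{equation}

\paragraph{Celestial side}
For $\Phi_+$ the propagator is replaced by $2\pi i\,\delta(m^2-\sigma)$.
Thus $\cN_\Delta i^{-\Delta}\cB^+_\Delta=2\pi i\Lambda$, and $\bar\cB^+_\Delta$ does not contribute.

\paragraph{Milne term}
We evaluate \eqref{milne} in position space.
Inside $V^+$,
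\begin{equation}
\cJ(\tau y)=-g\prod_{i=1,2}\Gamma(\Delta_i)\,i^{-\Delta_i}(2/\tau)^{\Delta_i}(-2q_i\cdot y)^{-\Delta_i}.
\end{equation}
We need Weber's integral and the AdS three-point integral \cite{FMMR},
\begin{align}
\int_0^\infty d\tau\,\tau^{h+1-\Delta_1-\Delta_2}J_{\Delta-h}(m\tau)&=\frac1m\Big(\frac2m\Big)^{h+1-\Delta_1-\Delta_2}\frac{\Gamma(1-b)}{\Gamma(b+\Delta-h)},\\
\int\frac{[d^{D+1}y]}{(-2p\cdot y)^{\Delta}(-2q_1\cdot y)^{\Delta_1}(-2q_2\cdot y)^{\Delta_2}}&=\frac{\pi^h}2\,\frac{\Gamma(b+\Delta-h)\Gamma(b)}{\Gamma(\Delta)\Gamma(\Delta_1)\Gamma(\Delta_2)}\,W .
\end{align}
With $i^{-\Delta_1-\Delta_2}=i^{-\Delta}e^{-i\pi b}$, they give $M^+_\Delta=\Lambda\,\pi e^{-i\pi b}/\sin\pi b$.

\paragraph{Matching of both sides}
The dictionary reduces to the identity
\begin{equation}
\frac{\pi e^{i\pi b}}{\sin\pi b}=2\pi i+\frac{\pi e^{-i\pi b}}{\sin\pi b}.
\end{equation}
The exact answer is $(1-e^{-2\pi ib})^{-1}$ times the uncorrected one, so the relative correction does not vanish at weak coupling.

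We can also follow the reduction formula explicitly.
Inserting $e^{iT(m^2-\sigma)}$ in \eqref{3cos} gives
\begin{equation}
E^+_\Delta(T)=2\pi i\Lambda-i\Lambda\,m^{2-2b}\,\Gamma(b)\int_T^\infty dT'\,e^{im^2T'}(iT')^{-b}.
\end{equation}
This equals \eqref{3cos} at $T=0$ and tends to the celestial value as $T\to\infty$.
The approach is slower than in Result~\ref{res2} because boost eigenstates are not band-limited.

\subsection{Four-Point Function ($D=2$, $\phi^4$ interaction)}

Let $m=0$, $D=2$ and $j=-\alpha_4\Phi^3/3!$.
We revisit the second four-point example of \cite[section 5.2]{FOSW}.
Set $\Delta_{1,2}=1-i\lambda_{1,2}$ and $\Delta_{3,4}=1+i\lambda_{3,4}$.
Result~\ref{res1} gives, for the connected parts,
\begin{equation}\label{4pt}
\Big\langle\big(O^+_{\Delta_{1+}}\big)^\dagger O^+_{\Delta_{2-}}O^-_{\Delta_{3+}}O^-_{\Delta_{4+}}\Big\rangle
=\Big(\prod_{i=1}^4i^{-\Delta_i}\cN_{\Delta_i}\Big)\big\langle\cA^+_{\Delta_1}\cB^+_{\Delta_2}\bar\cA^-_{\Delta_3}\bar\cA^-_{\Delta_4}\big\rangle+\mathcal M ,
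\end{equation}
where $\mathcal M=\big(\prod_{i\neq2}i^{-\Delta_i}\cN_{\Delta_i}\big)\langle\cA^+_{\Delta_1}M^+_{\Delta_2}\bar\cA^-_{\Delta_3}\bar\cA^-_{\Delta_4}\rangle$.
The relation stated in \cite{FOSW} is \eqref{4pt} with $\mathcal M=0$.

At first order in $\alpha_4$, the matrix element of the current inside $V^+$ is
\begin{equation}
\cJ(\tau y)=-\alpha_4\,i^{\Delta_1-\Delta_3-\Delta_4}\prod_{i\ne2}\Gamma(\Delta_i)(2/\tau)^{\Delta_i}(-2p_i\cdot y)^{-\Delta_i}.
\end{equation}
The $\tau$ integral in \eqref{milne} is $\int\frac{d\tau}\tau\,\tau^{i(\lambda_1-\lambda_2-\lambda_3-\lambda_4)}$, so
\begin{equation}\label{corr}
\mathcal M=-\frac{\alpha_4}{\sqrt{2\pi}}\,2^{\sum_i\Delta_i}e^{\pi(\lambda_3+\lambda_4)}\,\delta(\lambda_1-\lambda_2-\lambda_3-\lambda_4)
\Big(\prod_{i\ne2}\cN_{\Delta_i}\Gamma(\Delta_i)\Big)\int_{\EAdS}\frac{[d^3y]}{\prod_{i=1}^4(-2p_i\cdot y)^{\Delta_i}} .
\end{equation}
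The last integral is the AdS contact diagram.
It converges absolutely for distinct $p_i$, and it is positive at $\lambda_i=0$.
By continuity it is nonzero for small $\lambda_i$, so $\mathcal M\neq0$.

The check in \cite{FOSW} misses this term because it gives the shadow leg the same phase on both EAdS sheets.
That is the first line of \eqref{legs}, whereas the shadow of an outgoing wave is given by the second.
Our example has a single leg on the light cone, so it does not contradict \cite{JPS}, where all legs are of that type.

\section{Conclusion}

\subsection{Summary and Discussions}

We have obtained the dictionary between cosmological and celestial operators for an interacting scalar of any mass, in both directions.
Eq.~\eqref{dict} gives the cosmological operators as celestial operators plus a Milne term.
Eqs.~\eqref{inverse} and \eqref{future} give the celestial operators in terms of de Sitter boundary primaries.

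The massless and massive cases differ in an essential way.
A massless particle can leave through the part of null infinity that bounds the de Sitter region, and $O^\pm_{\Delta_+}$ records it exactly.
A massive particle ends at timelike infinity, which this region does not touch.
Its amplitude is still encoded on the de Sitter boundary when the energy is bounded, but it is spread over an infinite tower of primaries of equal dimension.
A dS/CFT description of massive flat-space scattering must therefore retain more than the leading extrapolated operators.

Our statements concern matrix elements of a single field insertion that satisfy \eqref{reg}.
We have not derived this condition from the Wightman axioms, and it excludes infrared-divergent matrix elements.
Result~\ref{res3} concerns the whole class of band-limited functions, and does not rule out shorter formulas in a particular model.

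\subsection{Future directions}

\begin{enumerate}
\item \textbf{Gauge fields and gravity.}
The spinning dictionary of \cite{FOSW2} is also derived from a plane-wave expansion.
We expect Milne terms there as well, and it would be useful to compute their contribution at the conformally soft dimensions.

\item \textbf{Several legs at once.}
Applying \eqref{inverse} to all legs of one correlator requires control of operator products at the tip of the light cone, where the null rays meet.

\item \textbf{Soft dimensions.}
The denominator of \eqref{inverse} vanishes at integer $\Delta$.
The resulting conditions on the future and past towers may be related to antipodal matching.
\end{enumerate}

\appendix

\section{Decay of Regular Matrix Elements}\label{app:decay}

We prove Lemma~\ref{lem}.
The convolution of a tempered distribution with a Schwartz function is smooth, so $f$ is smooth.
Its derivatives are again of the form \eqref{reg}.

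\paragraph{Massive case.}
Let $E=\sqrt{\bk^2+m^2}$, and let $\check\cJ_R$ be the spatial Fourier transform of $\cJ_R$. Then
\begin{equation}
(G_R*\cJ_R)(X)=\int_{-\infty}^{X^0}dY^0\int\frac{d^{D+1}\bk}{(2\pi)^{D+1}}\,e^{i\bk\cdot\bX}\,\frac{\sin E(X^0-Y^0)}{E}\,\check\cJ_R(Y^0,\bk).
\end{equation}
For $|X^0|\le|\bX|$, the $\bk$-derivative of the phase $\bk\cdot\bX\mp EX^0$ in the direction of $\bX$ is at least
\begin{equation}
|\bX|\Big(1-\frac{|\bk|}E\Big)\ge\frac{m^2|\bX|}{2E^2},
\end{equation}
and its higher derivatives are $O(|\bX|)$.
Each integration by parts in $\bk$ gains a factor $1/|\bX|$ at the cost of powers of $E$ and $Y^0$, which $\check\cJ_R$ absorbs.
The advanced term is treated in the same way. This proves (i).

\paragraph{Massless case.}
The limit we need is Friedlander's radiation field \cite{Friedlander}; we give a direct estimate for Schwartz sources.
Write $Y=\frac12v'p_+-\frac12w'p_-+y_\perp$, with $y_\perp$ orthogonal to $p_\pm$.
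Then $d^{D+2}Y=\frac12dv'dw'd^Dy_\perp$ and
\begin{equation}
-(X-Y)^2=(v-v')(w'-w)-y_\perp^2 .
\end{equation}
Let $\zeta$ be a smooth cutoff that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$.

Every Schwartz seminorm of $(1-\zeta(v'/v))\cJ_{R,A}$ decreases faster than any power of $v$.
The Green's functions are tempered, and $|X|=O(v)$ for $0\le w\le v$.
These parts therefore contribute less than any power of $1/v$ to $g$ and $\partial_wg$, which is within the bound \eqref{est}.
The source $\zeta\cJ_A$ does not contribute, because $G_A(X-Y)$ is supported at $v'\ge v$.

For $\zeta\cJ_R$ we use $G_R(X)=\theta(X^0)\chi(-X^2)/(2\pi^h)$, where $\chi(\sigma)=\sigma_+^{-h}/\Gamma(1-h)$ is defined by continuation in $h$.
Since $v-v'>0$ and $\chi$ is homogeneous of degree $-h$, its contribution to $g$ is
\begin{equation}
\frac1{4(2\pi)^h}\int dv'd^Dy_\perp\,\frac{\zeta(v'/v)}{(1-v'/v)^{h}}\;I\Big(v',\,w+\frac{y_\perp^2}{v-v'},\,y_\perp\Big),
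\end{equation}
where
\begin{equation}
I(v',w,y_\perp)=\int dw'\,\chi(w'-w)\,\cJ_R(v',w',y_\perp).
\end{equation}
The function $I$ involves only $w'\ge w$.
For $w\ge0$ it is therefore rapidly decreasing in all its variables, together with its derivatives.
The factor multiplying $I$ differs from $1$ by $O(|v'|/v)$, and the shift of $w$ lies between $0$ and $2y_\perp^2/v$.
The mean value theorem then gives \eqref{est}, with
\begin{equation}
F(w)=\frac1{4(2\pi)^h}\int dv'd^Dy_\perp\,I(v',w,y_\perp).
\end{equation}

Finally, $p_+\cdot Y=w'$ and $\int d\sigma\,\chi(\sigma)e^{i\omega\sigma}=(0-i\omega)^{h-1}$, so
\begin{equation}
F(w)=\frac1{2(2\pi)^{h+1}}\int_{-\infty}^\infty d\omega\,(0-i\omega)^{h-1}e^{i\omega w}\,\hat\cJ_R(\omega p).
\end{equation}
Separating the two signs of $\omega$ and using \eqref{osc} gives \eqref{rad}.

\section{The Kernel of the Milne Term}\label{app:kernel}

The value $(G_A*\cJ)(sp)$ depends only on $\cJ$ at $Y^0\ge s$, so it decreases rapidly in $s$.
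For $\Re\Delta>0$ we may therefore write $M^+_\Delta=2^\Delta(2\pi)^{-1/2}\int d^{D+2}Y\,H_\Delta(Y)\cJ(Y)$, with the tempered distribution
\begin{equation}
H_\Delta(Y)=\int_0^\infty ds\,s^{\Delta-1}G_R(Y-sp).
\end{equation}
We use Riesz's expansion \cite{Riesz},
\begin{equation}
G_R=\sum_{l=0}^\infty(-m^2)^lZ_{l+1},\qquad
Z_\alpha(X)=\frac{\theta(X^0)\,(-X^2)_+^{\alpha-1-h}}{2^{2\alpha-1}\pi^h\,\Gamma(\alpha)\Gamma(\alpha-h)} .
\end{equation}
The distributions $Z_\alpha$ are entire in $\alpha$, and they are continuous functions for $\Re\alpha>h+1$.

For such $\alpha$, $Z_\alpha(Y-sp)$ vanishes unless $Y=\tau y\in V^+$.
In that case $-(Y-sp)^2=\tau^2-s(-2p\cdot Y)$, and the $s$ integral is a beta function:
\begin{equation}
\int_0^\infty ds\,s^{\Delta-1}Z_\alpha(Y-sp)=\frac{\theta_{V^+}(Y)\,\Gamma(\Delta)}{2^{2\alpha-1}\pi^h\,\Gamma(\alpha)\Gamma(\Delta+\alpha-h)}\,\frac{\tau^{2(\Delta+\alpha-1-h)}}{(-2p\cdot Y)^{\Delta}} .
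\end{equation}
Integrating first over $y_\perp$ shows that the right-hand side is locally integrable for $\Re\alpha>0$ and $\Re(\Delta+\alpha)>h$.
For $\Re\Delta>\max(0,h-1)$, the identity thus continues to all $\alpha=l+1$.

On test functions of compact support we can sum over $l$, which gives
\begin{equation}
H_\Delta(Y)=\theta_{V^+}(Y)\,\frac{\Gamma(\Delta)}{2\pi^h}\,\frac{(2\tau/m)^{\Delta-h}J_{\Delta-h}(m\tau)}{(-2p\cdot Y)^\Delta}
=\theta_{V^+}(Y)\,\tau^{-h}P_{\Delta-h}(\tau)\,\mathcal K_\Delta(y,p).
\end{equation}
Both sides are tempered, so the equality extends to Schwartz functions.
With $d^{D+2}Y=\tau^{D+1}d\tau\,[d^{D+1}y]$ we obtain \eqref{milne} for $M^+_\Delta$.
The formula for $M^-_\Delta$ follows from $X\to-X$.

\end{document}
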